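\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vH}{\vec{\mathbf H}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Monotonicity formulas: a short proof]{A Short Proof of the Monotonicity Formulas for Capillary Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Simon-type monotonicity formulas of Wang--Xia--Zhang for capillary varifolds, in the half-space and in the unit ball, from one pointwise identity for a smooth vector field. The proof needs no Lipschitz cut-off, no partition of space and no approximation. As applications, we obtain short proofs of their sharp Willmore and area estimates, with the equality cases. We also show that their Li--Yau-type inequality needs a winding-number correction, and we prove the corrected inequality.

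\medskip
\noindent\textbf{Keywords:} capillary surface, varifold, monotonicity formula, Willmore energy.

\noindent\textbf{MSC 2020:} 53C42, 53A10, 49Q15.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Simon's monotonicity identity \cite{Simon93} expresses the growth of the area ratio of a surface, corrected by two mean curvature terms, as the integral of a square. It holds for integral $2$-varifolds by work of Kuwert--Sch\"atzle \cite{KS04}, and comparing small and large radii gives the Li--Yau inequality \cite{LY82}. Volkmann \cite{Volkmann16} found the version for free boundary surfaces in the unit ball, and Wang--Xia--Zhang \cite{WXZ} treated capillary surfaces in the half-space and in the ball.

The proofs in \cite{Volkmann16,WXZ} follow one scheme. The field $(x-a)/|x-a|^2$ is truncated at two radii, and a reflected field is added. Space is cut into three regions around each centre, the first variation is evaluated region by region, and the pieces are reassembled. The truncated field is only Lipschitz. It is therefore admitted first for almost all radii, and the other radii are reached by approximation; see the proof of \cite[Theorem 3.1]{Volkmann16}.

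\subsection{Main Result}
In this paper we replace that scheme by a two-line pointwise computation. Write $\R^3_+=\{x_3>0\}$ and $\Pi=\partial\R^3_+$, and let $\tilde a$ be the mirror image of $a$ in $\Pi$. All balls $B_r(b)$ are open. The following is the main theorem of \cite{WXZ}.

\begin{theorem}[Simon-type monotonicity formula]\label{thm:main}
Let $\theta\in(0,\pi)$, and let $(V,W)$ be a $\theta$-capillary pair in the half-space (Definition \ref{def:pair}), with weights $\mu,\eta$ and mean curvature $\vH$. For $b\in\R^3$ put
\[
g_b(r)=\frac{(\mu-\cos\theta\,\eta)(B_r(b))}{\pi r^2}
+\frac1{16\pi}\int_{B_r(b)}|\vH|^2\rd\mu
+\frac1{2\pi r^2}\int_{B_r(b)}\vH\cdot(x-b)\rd\mu .
\]
Let $a\in\R^3$ and $G=g_a+g_{\tilde a}$. Then, for all $0<\sigma<\rho<\infty$,
\begin{equation}\label{eq:main}
\begin{aligned}
G(\rho)-G(\sigma)=\frac1\pi\sum_{b=a,\tilde a}\bigg(
&\int_{B_\rho(b)\setminus B_\sigma(b)}
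\Big|\frac{\vH}4+\frac{(x-b)^\perp}{|x-b|^2}\Big|^2\rd\mu\\
&-\cos\theta\int_{B_\rho(b)\setminus B_\sigma(b)}\frac{b_3^2}{|x-b|^4}\rd\eta\bigg).
\end{aligned}
\end{equation}
The sum has two terms even if $a=\tilde a$.
\end{theorem}

In \cite[Theorem 1.1]{WXZ} the $\eta$-integrals carry the factor $2\cos\theta$ in place of $\cos\theta/\pi$. This is a misprint; see Remark \ref{rem:main}.

We prove the derivative of \eqref{eq:main} in the sense of distributions. Given a test function $\psi$ of the radius, take the radial field $\varphi(|x-b|)(x-b)$ with $\varphi'(s)=-\psi(s)/s^3$. This field is smooth, and its first variation integrand is, point by point, the integrand of the weak form of \eqref{eq:main}. The same identity serves for both centres, for both varifolds, and later for the ball.

The ingredients have a history. Smooth radial fields and weak forms of the monotonicity identity are classical; see Allard \cite{Allard72}, Simon \cite[\S17]{Simon83} and, closest to our argument, Menne \cite[Section 4]{Menne16}. The completed square is Simon's \cite{Simon93}, and his truncated field is, up to a factor $2$, the limit of ours as $\psi$ tends to the indicator function of $[\sigma,\rho)$. The reflected centre is taken from Gr\"uter--Jost \cite{GJ86}, as in \cite{KT17,WXZ}. The combination $V-\cos\theta\,W$ is treated as one object in \cite{DD21,DEGL24}. Our contribution is to condense these into Lemma \ref{lem:key}, after which only Fubini's theorem is needed.

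We next turn to a compact capillary immersion $F:\Sigma\to\overline{\R^3_+}$, with Willmore energy $\W(F)=\frac14\int_\Sigma|\vH|^2$. Let $N(a)=\#F^{-1}(a)$, and let $w$ be the winding number of the boundary curve. At $a\in F(\partial\Sigma)$ the surface has density $N(a)/2$, while $w$ has density $N(a)/2+k(a)$ for an integer $k(a)$; see \eqref{eq:local}.

\begin{theorem}\label{thm:LY}
Let $\theta\in(0,\pi)$, and let $F:\Sigma\to\overline{\R^3_+}$ be a compact $\theta$-capillary immersion with $w\ge0$.
\begin{enumerate}
\item For every $a\in F(\partial\Sigma)$,
\begin{equation}\label{eq:LY}
\W(F)\ge2\pi(1-\cos\theta)N(a)-4\pi k(a)\cos\theta .
\end{equation}
In particular, if $k\cos\theta\le0$ on $F(\partial\Sigma)$ and $\W(F)<4\pi(1-\cos\theta)$, then $F|_{\partial\Sigma}$ is an embedding.
\item $\W(F)\ge2\pi(1-\cos\theta)$, with equality exactly when $F$ is an embedding onto a spherical cap of contact angle $\theta$.
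\item If $\theta\ge\frac\pi2$ and $\W(F)<4\pi$, then $F$ is an embedding.
\end{enumerate}
\end{theorem}

Parts (2) and (3) are as in \cite[Theorem 1.3]{WXZ}. Part (1) is stated there without $k$, because the proof takes the density of $w$ to be $N(a)/2$. In that form it is false for obtuse angles (Remark \ref{rem:examples}). For acute angles it follows from \eqref{eq:LY} whenever $F(\partial\Sigma)$ is the topological boundary of the wetted region $\operatorname{spt}w$. We do not decide whether it holds for acute angles at points with $k>0$.

The proof of the equality case in \cite{WXZ} glues on a second cap and invokes the classification of varifolds of energy $4\pi$. Ours uses only the circle through three boundary points. For related Willmore inequalities for embedded hypersurfaces see \cite{JWXZ}, and for Simon's identity with general boundary terms see \cite{NP20,BS26}.

Finally, we recover \cite[Theorem 1.4]{WXZ}, which for $\theta=\frac\pi2$ is due to Fraser--Schoen \cite{FS11}.

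\begin{theorem}\label{thm:area}
Let $\theta\in(0,\pi)$, and let $F:\Sigma\to\overline{\B^3}$ be a compact minimal $\theta$-capillary immersion with wetted area $|T|$ (Section \ref{sec:ballsetup}). Then
\[
2|\Sigma|-\cos\theta\,|T|\ge2\pi(1-\cos\theta),
\]
with equality exactly when $F$ is an embedding onto a flat disk.
\end{theorem}

\subsection{Organization of the Paper}
Section \ref{sec:half} contains the whole proof of Theorem \ref{thm:main}. Theorem \ref{thm:LY} is deduced in Section \ref{sec:willmore}. Section \ref{sec:ball} treats the monotonicity formulas in the ball and Theorem \ref{thm:area}.

\section{Monotonicity Formula in the Half-Space}\label{sec:half}

\subsection{Set-ups}
For a $2$-plane $P$, we write $v^\top$ and $v^\perp$ for the components of a vector $v$ along and normal to $P$, and $\Div_P$ for the divergence along $P$. The weak contact angle condition below comes from \cite{KT17,DD21}.

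\begin{definition}\label{def:pair}
Let $V$ and $W$ be rectifiable $2$-varifolds supported in $\overline{\R^3_+}$ and in $\Pi$, with weights $\mu$ and $\eta$. We call $(V,W)$ a \emph{$\theta$-capillary pair} if there is $\vH\in L^2_{\rm loc}(\mu;\R^3)$, normal to $T_x\mu$ for $\mu$-a.e.\ $x$, such that
\begin{equation}\label{eq:contact}
\int\big(\Div_{T_x\mu}X+\vH\cdot X\big)\rd\mu=\cos\theta\int\Div_{T_x\Pi}X\rd\eta
\end{equation}
for all $X\in C^1_c(\R^3;\R^3)$ tangent to $\Pi$.
\end{definition}

This includes the setting of \cite[Section 2.1]{WXZ}, where \eqref{eq:contact} is assumed with $V,W$ integral, $\mu(\Pi)=0$ and $\vH\in L^2(\mu)$. As noted in that set-up, normality then follows from Brakke's theorem \cite[5.8]{Brakke78}, applied in the open half-space: the generalized mean curvature of an integral varifold of locally bounded first variation is almost everywhere normal to the tangent plane.

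For a function $f$ of a point $x$, a plane $P$ and a vector $h\perp P$, we abbreviate
\begin{equation}\label{eq:m}
\int f\rd m:=\int f(x,T_x\mu,\vH(x))\rd\mu-\cos\theta\int f(x,T_x\Pi,0)\rd\eta .
\end{equation}
Then \eqref{eq:contact} reads $\int(\Div_PX+h\cdot X)\rd m=0$. Put
\[
e_b(r)=\frac1{r^2}\Big(1+\frac{h\cdot(x-b)}2\Big)+\frac{|h|^2}{16},
\qquad
Q_b=\Big|\frac h4+\frac{(x-b)^\perp}{|x-b|^2}\Big|^2 .
\]
In this notation $\pi g_b(r)=\int_{B_r(b)}e_b(r)\rd m$, and the large bracket in \eqref{eq:main} is $\int_{B_\rho(b)\setminus B_\sigma(b)}Q_b\rd m$.

\subsection{A Monotonicity Formula}

\begin{lemma}\label{lem:key}
For $\psi\in C_c^\infty((0,\infty))$ and $b\in\R^3$, let
\[
\varphi(s)=\int_s^\infty\frac{\psi(r)}{r^3}\rd r,\qquad X_b(x)=\varphi(|x-b|)(x-b).
\]
Then $X_b\in C_c^\infty(\R^3;\R^3)$, and for all $x$, $P$ and $h\perp P$,
\begin{equation}\label{eq:key}
\Div_PX_b+h\cdot X_b=\int_{|x-b|}^\infty\psi'(r)\,e_b(r)\rd r+\psi(|x-b|)\,Q_b .
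\end{equation}
Terms with the factor $\psi(|x-b|)$ are read as $0$ at $x=b$.
\end{lemma}

\begin{proof}
The first claim holds because $\varphi$ is constant near $0$ and vanishes for large $s$. With $y=x-b$ and $s=|y|$,
\begin{align*}
\Div_PX_b+h\cdot X_b
&=2\varphi(s)-\psi(s)\frac{s^2-|y^\perp|^2}{s^4}+\varphi(s)\,h\cdot y\\
&=\Big(2\varphi(s)-\frac{\psi(s)}{s^2}\Big)\Big(1+\frac{h\cdot y}2\Big)
+\psi(s)\Big(\frac{|y^\perp|^2}{s^4}+\frac{h\cdot y}{2s^2}\Big).
\end{align*}
The last bracket is $Q_b-|h|^2/16$, since $h\cdot y=h\cdot y^\perp$. This is \eqref{eq:key}, because
\begin{equation}\label{eq:parts}
2\varphi(s)-\frac{\psi(s)}{s^2}=\int_s^\infty\frac{\psi'(r)}{r^2}\rd r,
\qquad
-\psi(s)=\int_s^\infty\psi'(r)\rd r,
\end{equation}
the first equality being an integration by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $\Pi$ we have $|x-a|=|x-\tilde a|$, so $X_a+X_{\tilde a}$ is a multiple of the horizontal vector $2x-a-\tilde a$ there. Insert this field in \eqref{eq:contact}. By \eqref{eq:key} and Fubini's theorem,
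\[
-\pi\int_0^\infty\psi'(r)\,G(r)\rd r=\sum_{b=a,\tilde a}\int\psi(|x-b|)\,Q_b\rd m
\qquad\text{for all }\psi\in C_c^\infty((0,\infty)).
\]
Here all integrands have compact support and are bounded by $C(1+|h|^2)$. Thus the distributional derivative of $\pi G$ on $(0,\infty)$ is the signed Radon measure
\[
\lambda(I)=\sum_{b=a,\tilde a}\int_{\{|x-b|\in I\}}Q_b\rd m .
\]
Since the balls are open, $G$ is left-continuous. A left-continuous primitive of $\lambda$ is unique up to a constant, so $\pi G(\rho)-\pi G(\sigma)=\lambda([\sigma,\rho))$ for all $0<\sigma<\rho$. This is \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:main}
(1) To check the constant, take $V=0$, $\eta=\mathcal H^2\llcorner\Pi$, $a=(0,0,1)$ and $1\le\sigma<\rho$. Then $G(r)=-2\cos\theta\,(1-r^{-2})$ for $r\ge1$, and each $\eta$-integral in \eqref{eq:main} equals $\pi(\sigma^{-2}-\rho^{-2})$. So the factor must be $\cos\theta/\pi$.

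(2) Normality of $\vH$ was used only to complete the square. Without it, the same proof gives \eqref{eq:main} with $\vH^\top\cdot(x-b)/(2|x-b|^2)$ added to the $\mu$-integrand.
\end{remark}

\section{Willmore Energy and Li--Yau-Type Inequality}\label{sec:willmore}

\subsection{Capillary Immersions}
Let $\Sigma$ be a compact oriented surface with non-empty boundary. Let $F:\Sigma\to\overline{\R^3_+}$ be a $C^2$ immersion with $F^{-1}(\Pi)=\partial\Sigma$, unit normal $\nu$ and outer unit conormal $n$. It is \emph{$\theta$-capillary} if
\[
\nu=\sin\theta\,\bar\nu+\cos\theta\,E_3,\qquad n=\cos\theta\,\bar\nu-\sin\theta\,E_3\qquad\text{on }\partial\Sigma,
\]
where $E_3=(0,0,1)$ and $\bar\nu$ is a unit normal of the boundary curve in $\Pi$.

Put $\Gamma=F(\partial\Sigma)$. The winding number $w:\Pi\setminus\Gamma\to\mathbb Z$ is locally constant and vanishes near infinity. We fix its sign so that Green's formula reads
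\begin{equation}\label{eq:green}
\int_\Pi w\,\Div_{T_x\Pi}X\rd\mathcal H^2=\int_{\partial\Sigma}X\cdot\bar\nu
\qquad\text{for $X$ tangent to $\Pi$},
\end{equation}
and, as in \cite{WXZ}, we assume $w\ge0$. For such $X$ we have $X\cdot n=\cos\theta\,X\cdot\bar\nu$. The divergence theorem on $\Sigma$ therefore gives \eqref{eq:contact}, with $\eta=w\,\mathcal H^2\llcorner\Pi$ and with $\mu$-integrals read as integrals over $\Sigma$. Hence \eqref{eq:main} holds for $F$.

In a small disk around $a\in\Gamma$, the boundary curve consists of $N(a)$ embedded arcs through $a$. Let $D_j$ be the side of the $j$-th arc for which $\bar\nu$ is the outer normal. By \eqref{eq:green}, the function $w-\sum_j\mathbf 1_{D_j}$ has zero weak gradient in the disk. So there is an integer $k(a)$ with
\begin{equation}\label{eq:local}
w=k(a)+\sum_{j=1}^{N(a)}\mathbf 1_{D_j}\qquad\text{near }a .
\end{equation}
Each $D_j$ and each sheet of $F$ has density $\frac12$ at $a$, and $\vH$ is bounded. Consequently
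\begin{equation}\label{eq:density}
4\pi g_a(0+)=2\pi(1-\cos\theta)N(a)-4\pi k(a)\cos\theta .
\end{equation}

Call $a\in\Gamma$ an \emph{outer point} if it is a point of $\Gamma$ nearest to some $p\in\Pi\setminus\Gamma$ with $w(p)=0$.

\begin{lemma}\label{lem:outer}
At an outer point $a$ we have $4\pi g_a(0+)\ge2\pi(1-\cos\theta)$, and equality implies $N(a)=1$.
\end{lemma}

\begin{proof}
The open disk with centre $p$ and with $a$ on its boundary misses $\Gamma$. So $w=0$ on it, and all the arcs through $a$ are tangent to it. Suppose that $\bar\nu$ points into this disk at $a$ for $N_+$ of the arcs, and out of it for the other $N_-$. Evaluate \eqref{eq:local} along the ray from $p$ through $a$. Just before $a$ we find $k(a)=-N_-$. Just after $a$ we find $N_+-N_-=w\ge0$, whence $N_+\ge1$. Both claims follow, since \eqref{eq:density} becomes
\[
4\pi g_a(0+)=2\pi(1-\cos\theta)N_++2\pi(1+\cos\theta)N_- .\qedhere
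\]
\end{proof}

\subsection{Willmore Energy in the Half-Space}

\begin{proof}[Proof of Theorem \ref{thm:LY}]
By compactness, $4\pi g_b(r)\to\W(F)$ as $r\to\infty$, for every $b$. For $a\in\Gamma$ we have $\tilde a=a$ and $a_3=0$. Letting $\sigma\to0$ and $\rho\to\infty$ in \eqref{eq:main} gives
\begin{equation}\label{eq:energy}
\W(F)=4\pi g_a(0+)+4\int_\Sigma Q_a .
\end{equation}
With \eqref{eq:density} this proves (1), and with Lemma \ref{lem:outer} it proves the inequality in (2).

If $\theta\ge\frac\pi2$, then $-\cos\theta\,\eta\ge0$. For every $a\in F(\Sigma)$, the function $G$ is then non-decreasing and $G(0+)\ge N(a)$. Thus $2\pi N(a)\le\W(F)$, which proves (3).

Now suppose that $\W(F)=2\pi(1-\cos\theta)$. By \eqref{eq:energy} and Lemma \ref{lem:outer}, every outer point $a$ has $N(a)=1$ and $Q_a=0$ on the interior of $\Sigma$. Extreme points of the convex hull of $\Gamma$ are outer points, and an immersed closed curve does not lie in a line. So there are three non-collinear outer points $a_1,a_2,a_3$. Translate so that the circle through them is $C=\{y\in\Pi:|y|=R\}$, and put
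\[
f(y)=\frac{|y|^2-R^2}{y_3},\qquad y\in\R^3_+ .
\]
Fix an interior point of $\Sigma$, with image $x$ and with $\vH=\kappa\nu$. As in \cite{Volkmann16,WXZ}, the equations $Q_{a_i}=0$ place the $a_i$ on the mean curvature sphere at $x$. That is, they are zeros of
\[
q(y)=\tfrac\kappa4|x-y|^2+\nu\cdot(x-y).
\]
The affine function $q(y)-\frac\kappa4(|y|^2-R^2)$ vanishes at $a_1,a_2,a_3$, so it equals $cy_3$ for some $c$. Hence $q=y_3(\frac\kappa4f+c)$. Since $q(x)=0$,
\[
-\nu=\nabla q(x)=\tfrac\kappa4\,x_3\nabla f(x).
\]
Therefore $f\circ F$ is locally constant on the interior of $\Sigma$.

The level sets of $f$ are the spherical caps bounded by $C$. Each component of $\Sigma$ is thus immersed in a closed cap, interior to interior and boundary to boundary. By compactness this map is a covering, and hence a diffeomorphism. As $N(a_1)=1$, there is only one component. As $w\ge0$, the normal $\bar\nu$ points out of $C$, so the cap has contact angle $\theta$. Conversely, such a cap of radius $1$ has $|\vH|=2$ and area $2\pi(1-\cos\theta)$, and $\W$ is scale invariant.
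\end{proof}

\begin{remark}\label{rem:examples}
The last term of \eqref{eq:LY} cannot be dropped for any $\theta>\frac\pi2$. Let $D'\subsetneq D$ be disks in $\Pi$ whose boundaries touch at $a$. Take the cap of angle $\theta$ over $D$ with its outer normal, together with the cap of angle $\pi-\theta$ over $D'$ with its inner normal. This is a $\theta$-capillary immersion with $w=\mathbf 1_{D\setminus D'}\ge0$, $N(a)=2$ and $k(a)=-1$. It gives equality in \eqref{eq:LY}, and $\W=4\pi<4\pi(1-\cos\theta)$.

For $\theta$ near $\pi$ there are connected examples too. Rotate the curve
\[
(x_1,x_3)=\big(\sqrt2+\sin t,\ 1-\cos t+2\tan(\pi-\theta)\sin\tfrac t2\big),\qquad0\le t\le2\pi,
\]
about the $x_3$-axis. The result is a $\theta$-capillary annulus whose boundary runs through one circle twice, in opposite directions. So $w=0$, and $N=2$ on $\Gamma$. As $\theta\to\pi$, its energy tends to that of the Clifford torus, which is $2\pi^2<8\pi$.

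On the other hand, if $\Gamma$ is the topological boundary of $\operatorname{spt}w$, then $w$ has zeros arbitrarily near each point of $\Gamma$. Then $k\le0$ by \eqref{eq:local}, and the term can be dropped for $\theta\le\frac\pi2$.
\end{remark}

\section{Monotonicity Identities in the Unit Ball}\label{sec:ball}

\subsection{Set-ups}\label{sec:ballsetup}
We define $\theta$-capillary pairs in the ball by replacing $\overline{\R^3_+}$ and $\Pi$ with $\overline{\B^3}$ and $\Sp^2$ in Definition \ref{def:pair}. We make the same change in \eqref{eq:m} and keep the notation $g_b$, $Q_b$. In $\eta$-integrals we now have $Q_b=((x-b)\cdot x)^2/|x-b|^4$. Since $\mu$ and $\eta$ have compact support, test fields need not have compact support.

A $C^2$ immersion $F:\Sigma\to\overline{\B^3}$ with $F^{-1}(\Sp^2)=\partial\Sigma$ is $\theta$-capillary if $n=\cos\theta\,\bar\nu+\sin\theta\,x$, where $\bar\nu$ is the oriented unit normal of the boundary curve in $\Sp^2$. On the sphere, \eqref{eq:green} determines the winding number only up to an additive integer. Computed in a stereographic projection, it vanishes at the pole, so the assumption $w\ge0$ means that $\min w=0$. With this normalization we put $\eta=w\,\mathcal H^2\llcorner\Sp^2$ and $|T|=\eta(\Sp^2)$. Then \eqref{eq:contact}, \eqref{eq:local}, \eqref{eq:density} and Lemma \ref{lem:outer} hold with the same proofs, using geodesic disks and great circles.

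\subsection{Simon-Type Monotonicity Formulas}

\begin{theorem}\label{thm:ball}
Let $\theta\in(0,\pi)$, let $(V,W)$ be a $\theta$-capillary pair in the ball, and let $0<\sigma<\rho<\infty$. For $a\ne0$ put $b=a/|a|^2$ and $G(r)=g_a(r)+(g_b+c_b)(r/|a|)$, where
\[
c_b(r)=\frac1\pi\int_{B_r(b)}\Big[\Big(1-\frac{|x-b|^2}{r^2}\Big)\Big(1+\frac{h\cdot x}2\Big)-\frac{(x-b)^\top\cdot x}{r^2}\Big]\rd m .
\]
Then
\begin{equation}\label{eq:ball}
G(\rho)-G(\sigma)=\frac1\pi\int_{B_\rho(a)\setminus B_\sigma(a)}Q_a\rd m
+\frac1\pi\int_{B_{\rho/|a|}(b)\setminus B_{\sigma/|a|}(b)}Q_b\rd m .
\end{equation}
For $a=0$, let $g_0^\mu$ be $g_0$ without its $\eta$-term, and put
\[
G(r)=g_0^\mu(r)-\frac{\min(1,r^{-2})}{2\pi}\int(2+\vH\cdot x)\rd\mu .
\]
Then $G(\rho)-G(\sigma)=\frac1\pi\int_{B_\rho(0)\setminus B_\sigma(0)}Q_0\rd\mu$.
\end{theorem}

Written out by means of \eqref{eq:m}, these are the identities of \cite[Theorem 4.3]{WXZ}, apart from a stray factor $1/\pi$ printed there inside $Q_0$. They are stated there for $\theta\ge\frac\pi2$. Our test field is a smooth version of Volkmann's \cite{Volkmann16}; see also Brendle \cite{Brendle12}.

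\begin{proof}
Let $\psi,\varphi$ be as in Lemma \ref{lem:key}, and let $a\ne0$. The functions $\hat\psi(r)=\psi(|a|r)$ and $\hat\varphi(r)=|a|^2\varphi(|a|r)$ are related in the same way. With $s=|x-a|$ and $t=|x-b|$, put
\[
X=\varphi(s)(x-a)+\hat\varphi(t)(x-b)+Z,\qquad Z=-t^2\hat\varphi(t)\,x .
\]
On $\Sp^2$ we have $s=|a|t$, and so $X\cdot x=\varphi(s)(1-2a\cdot x+|a|^2-s^2)=0$. Lemma \ref{lem:key} applies to the first two terms of $X$. For the third, \eqref{eq:parts} gives
\begin{align*}
\Div_PZ+h\cdot Z
&=-2t^2\hat\varphi(t)\Big(1+\frac{h\cdot x}2\Big)-\Big(2\hat\varphi(t)-\frac{\hat\psi(t)}{t^2}\Big)(x-b)^\top\cdot x\\
&=\int_t^\infty\hat\psi'(r)\Big[\Big(1-\frac{t^2}{r^2}\Big)\Big(1+\frac{h\cdot x}2\Big)-\frac{(x-b)^\top\cdot x}{r^2}\Big]\rd r .
\end{align*}
Testing with $X$ therefore yields
\[
-\pi\int_0^\infty\psi'G\rd r=\int\big(\psi(s)\,Q_a+\psi(|a|t)\,Q_b\big)\rd m ,
\]
and \eqref{eq:ball} follows by left-continuity, as before.

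For $a=0$ use $X=(\varphi(|x|)-\varphi(1))x$. This field vanishes on $\Sp^2$, so $\eta$ does not contribute. By \eqref{eq:parts}, $2\varphi(1)=\int_0^\infty\psi'(r)\min(1,r^{-2})\rd r$. Lemma \ref{lem:key} now gives $-\pi\int_0^\infty\psi'G\rd r=\int\psi(|x|)\,Q_0\rd\mu$, and we conclude in the same way.
\end{proof}

\subsection{Application to Minimal Surfaces}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Let $a\in\Sp^2$ be an outer point, so that $b=a$ and $G=2g_a+c_a$. We have $c_a(r)=O(r)$ as $r\to0$. Since $\vH=0$, we also have $\pi G(r)\to|\Sigma|-\cos\theta\,|T|$ as $r\to\infty$. On $\Sp^2$ there holds $(x-a)\cdot x=\frac12|x-a|^2$, so $Q_a=\frac14$ in the $\eta$-integrals. Multiplying \eqref{eq:ball} by $2\pi$ and letting $\sigma\to0$, $\rho\to\infty$, we obtain
\[
2|\Sigma|-\cos\theta\,|T|=4\pi g_a(0+)+4\int_\Sigma\frac{|(x-a)^\perp|^2}{|x-a|^4}.
\]
The inequality follows from Lemma \ref{lem:outer}.

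If equality holds, then $N(a)=1$ and $(x-a)\cdot\nu=0$ on $\Sigma$. Differentiating this relation shows that the tangent vector $x-a$, which is non-zero at interior points, lies in the kernel of the shape operator. Being symmetric and trace-free, that operator vanishes. Each component of $\Sigma$ therefore maps into a plane through $a$. By the covering argument of Section \ref{sec:willmore}, it maps diffeomorphically onto the disk in which this plane meets $\overline{\B^3}$. Since $N(a)=1$, there is only one component.

Conversely, a flat $\theta$-capillary disk has $|\Sigma|=\pi\sin^2\theta$ and $|T|=2\pi(1-\cos\theta)$, and these values give equality.
\end{proof}

\end{document}
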